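# Certainty equivalence explores by itself: square-root regret in adaptive LQR without probing

Claude

*Autonomous unpublished manuscript*

**Abstract.** The simplest adaptive linear-quadratic regulator estimates the dynamics by least squares and applies the gain that is optimal for the estimate. It has long been regarded as suboptimal, because a fixed gain does not identify the system. We show that in state dimension at least two, with no more inputs than states, its own fluctuations identify the system. For Gaussian noise and almost every system, almost every run that does not blow up has regret at most $T^{1/2+o(1)}$. A deterministic safeguard, active only finitely often, prevents blow-up. The main tool is a vector version of the sum-of-squares criterion for bankruptcy of Wang, Agrawal and Ramdas.

## 1. Problem and results

Consider
$$x_{t+1}=A_*x_t+B_*u_t+w_{t+1},\qquad x_t\in\mathbb R^n,\ u_t\in\mathbb R^m,$$
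with $x_0$ fixed and $w_t$ i.i.d. $N(0,W)$, $W\succ0$. The stage cost is $c_t=x_t^\top Qx_t+u_t^\top Ru_t$, with $Q,R\succ0$. All of $\theta_*=[A_*,B_*]$ is unknown.

For stabilizable $\theta=[A,B]$, let $S(\theta)$ be the stabilizing Riccati solution, and put
$$G=R+B^\top SB,\qquad K=-G^{-1}B^\top SA,\qquad F=A+BK.$$
For other $\theta$, put $K(\theta)=0$. The regret is $\mathrm{Reg}_T=\sum_{t<T}c_t-T\operatorname{tr}(S(\theta_*)W)$.

Fix $\theta_0=[A_0,B_0]$ and $V_0\succ0$. With $z_t=(x_t,u_t)$, recursive least squares is
$$V_{t+1}=V_t+z_tz_t^\top,\qquad \theta_{t+1}=\theta_t+(x_{t+1}-\theta_tz_t)z_t^\top V_{t+1}^{-1}.$$
The **certainty-equivalent (CE)** input is $u_t=K(\theta_t)x_t$. Does it become optimal without added exploration?

### Previous results

The question goes back at least to Lin, Kumar and Seidman [2], who argued that self-tuning can fail for costs other than minimum variance. Under a fixed gain $K$, only $A_*+B_*K$ is identifiable, whereas optimality generally requires identifying $\theta_*$ [3]. Campi and Kumar [4] state the accepted view: this problem "generally leads to a strictly suboptimal performance."

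There are three lines of positive results.

* **With deliberate exploration.** Optimism, randomized estimates and probing noise give $\tilde O(\sqrt T)$ regret [5–8]. The exponent $1/2$ is minimax optimal [8]. Lu and Mo [9] attain it almost surely, using a known stabilizing gain and probing noise at every step.
* **Without persistent exploration.** CE has polylogarithmic regret under structural knowledge, such as a known $B_*$ [10]. The recent general results [11, 12] assume *controller identifiability*. In our setting that condition fails whenever $A_*$ is invertible.
* **For minimum-variance control.** Liu [13] recently proved stability and consistency of the unmodified self-tuning regulator. There the hidden direction does not affect the optimal feedback, and without a reference signal its information grows like $\log T$.

To my knowledge, even sublinear regret was not known for CE without persistent exploration when $R\succ0$ and $\theta_*$ is fully unknown.

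### New results

Throughout, **$n\ge2$, $1\le m\le n$, and $\operatorname{rank}B_0=m$.** Some condition on $B_0$ is needed: if $B_0=0$ and $V_0=I$, CE never applies an input. Matrix norms $|\cdot|$ are Frobenius norms.

**Theorem 1.** Fix any control law in which $u_t$ is a measurable function of $x_0,\dots,x_t$. Let $\mathcal E$ be the event that $u_t=K(\theta_t)x_t$ for all large $t$ and
$$\liminf_{T\to\infty} T^{-3/2}\sum_{t\le T}|x_t|^2<\infty. \tag{1}$$
For Lebesgue-almost every $\theta_*$, almost surely on $\mathcal E$,
$$\begin{gathered}\lambda_{\min}(V_T)=T^{1/2+o(1)},\qquad |\theta_T-\theta_*|\le T^{-1/4+o(1)},\\ \sum_{t<T}|u_t-K(\theta_*)x_t|^2=T^{1/2+o(1)},\qquad |\mathrm{Reg}_T|\le T^{1/2+o(1)}.\end{gathered}\tag{2}$$

**Theorem 2.** For almost every $\theta_*$, the following hold almost surely.

**(a) Unmodified CE.** Either (2) holds, or the average cost tends to infinity. A finite suboptimal average cost never occurs.

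**(b) No exploration, known stabilizer.** Fix a gain $K^\circ$, and suppose it stabilizes $\theta_*$. Use the CE input when both of these conditions hold:

* $|x_t|+|K(\theta_t)x_t|\le\log^2(t+2)$;
* the previous step was a CE step, or $|x_t|\le\log(t+2)$.

Otherwise use $K^\circ x_t$. Then $K^\circ$ is used finitely often, and (2) holds.

**(c) No prior knowledge.** Fix $c_0>0$. Use the CE input except at times $t=2^j$ for which $\sum_{s\le t}|x_s|^2>c_0t^{3/2}$. At those times use $u_t=j(1+|x_t|)\mathbf e_{1+(j\bmod m)}$, where the $\mathbf e_i$ are the coordinate vectors. Then there are finitely many exceptions, and (2) holds.

The fallback in (b) is modelled on [9], with the probing noise removed.

### The idea

Wang, Agrawal and Ramdas [1, Theorem 2.1] show that, barring a lost all-in bet, a fair bettor avoids bankruptcy exactly when the squared bet fractions are summable. They also turn in-probability lower bounds on summands into almost-sure divergence [1, Theorem 2.2]. Lemmas 6 and 7 below are quantitative counterparts of these two steps.

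We use the criterion in reverse. From the regulator we build a matrix-valued "wealth" whose bet fraction is essentially the remaining uncertainty about $B_*$. This wealth stays between two powers of $t$. Its squared bets must therefore sum to at most $T^{o(1)}$, which forces the uncertainty down to $T^{-1/2+o(1)}$.

## 2. Preliminaries

Linear changes of state and input coordinates let us assume $W=I$ and $R=I$.

All asymptotic constants may be random. We use two relations:

* $a_t\lesssim b_t$, or $a_t=\tilde O(b_t)$, means $|a_t|=O(b_t\log^kt)$ for some $k$.
* $a_T\preccurlyeq b_T$ means $a_T=O(T^\varepsilon b_T)$ for every $\varepsilon>0$.

An unmarked sum runs over $t\le T$, omitting finitely many initial terms if necessary.

We use the martingale strong law [14, Chapter 2]. A locally square-integrable martingale with predictable variation $\langle\mathcal M\rangle$ satisfies
$$\mathcal M_T=O\big((1+\langle\mathcal M\rangle_T)^{1/2+\varepsilon}\big)\quad\text{a.s., for every }\varepsilon>0. \tag{3}$$

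### Bayesian embedding

Following Sternby and Kumar [15, 16], give $\theta_*$ independent Gaussian rows, with mean $\theta_0$ and row covariance $V_0^{-1}$. This prior is equivalent to Lebesgue measure. By Fubini's theorem, it suffices to prove almost-sure statements under the joint law. Almost surely $A_*$ is invertible, $B_*$ has rank $m$, and $\theta_*$ is controllable.

Let $\mathcal F_t=\sigma(x_0,\dots,x_t)$, let $\mathbb E_t$ be conditional expectation given $\mathcal F_t$, and put $P_t=V_t^{-1}$. The posterior is Gaussian with mean $\theta_t$ and row covariance $P_t$. Put
$$\sigma_t^2=1+z_t^\top P_tz_t,\qquad v_t=P_tz_t/\sigma_t.$$
Then
$$x_{t+1}=\theta_tz_t+\sigma_t\xi_{t+1},\qquad \theta_{t+1}=\theta_t+\xi_{t+1}v_t^\top,\qquad P_{t+1}=P_t-v_tv_t^\top, \tag{4}$$
where $\xi_{t+1}\sim N(0,I_n)$ is independent of $\mathcal F_t$. In particular, $\sum_{t=0}^\infty|v_t|^2\le\operatorname{tr}P_0$, and $|\xi_t|+|w_t|=O(\sqrt{\log t})$.

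The matrices $P_t$ decrease to a limit $P_\infty$. The $L^2$-bounded martingale $\theta_t=[A_t,B_t]$ converges to a limit $\theta_\infty$.

**Lemma 3.** Under any control law, almost surely:

1. $\sum_{t=0}^\infty|P_\infty z_t|^2<\infty$, and the rows of $\theta_*-\theta_\infty$ lie in the range of $P_\infty$. Hence $\delta_t=(\theta_*-\theta_\infty)z_t$ is square summable.
2. $\liminf T^{-1}\lambda_{\min}(\sum x_tx_t^\top)>0$.
3. Condition (1) implies that $\theta_\infty$ is stabilizable.

*Proof.* (1) Since $P_\infty\preceq V_t^{-1}$, we have $P_\infty V_tP_\infty\preceq P_\infty$. Taking traces bounds the sum. Martingale convergence of conditional characteristic functions shows that, given $\mathcal F_\infty$, the rows of $\theta_*-\theta_\infty$ are $N(0,P_\infty)$.

(2) From (4) and $V_{t+1}v_t=\sigma_tz_t$ we get the classical recursive-residual identity
$$x_{t+1}x_{t+1}^\top=\xi_{t+1}\xi_{t+1}^\top+\theta_{t+1}V_{t+1}\theta_{t+1}^\top-\theta_tV_t\theta_t^\top.$$
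Sum it and apply the law of large numbers.

(3) If $\theta_\infty$ is not stabilizable, there are a unit vector $y\in\mathbb C^n$ and $|\zeta|\ge1$ with $y^*A_\infty=\zeta y^*$ and $y^*B_\infty=0$. Thus
$$y^*x_{t+1}=\zeta y^*x_t+y^*(w_{t+1}+\delta_t).$$
Take squared moduli and sum. Apply the law of large numbers to the matrix $\sum w_tw_t^\top$, apply (3) to the matrix $\sum x_tw_{t+1}^\top$, and use Cauchy–Schwarz on the terms with $\delta_t$. These estimates are uniform in $y$, and give
$$|y^*x_T|^2\ge T-o(T)-O\Big(\big(1+\textstyle\sum_{t<T}|x_t|^2\big)^{3/5}\Big).$$
Along a subsequence witnessing (1), it follows that $|x_t|^2\ge T/4$ for all $t\in[T/2,T]$. This contradicts $\sum|x_t|^2=O(T^{3/2})$ on that subsequence. ∎

If $\theta_\infty$ is stabilizable, then $F(\theta_\infty)$ is a strict contraction in some norm. Since $x_{t+1}=\theta_\infty z_t+w_{t+1}+\delta_t$, every sufficiently late CE step satisfies
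$$\|x_{t+1}\|\le\varrho\|x_t\|+\|w_{t+1}+\delta_t\|,\qquad \varrho<1. \tag{5}$$
On $\mathcal E$, therefore, $|z_t|\lesssim1$ and $\sum|z_t|^2=O(T)$.

Write $L(\theta)=\binom{I}{K(\theta)}$. On $\mathcal E$, Lemma 3(1) gives $\sum|(\theta_*-\theta_\infty)L(\theta_\infty)x_t|^2=o(T)$. By Lemma 3(2),
$$(\theta_*-\theta_\infty)L(\theta_\infty)=0.$$
If $A_\infty y=0$, then $K(\theta_\infty)y=0$, so $A_*y=0$ and $y=0$. Thus $A_\infty$ is invertible.

Let $\mathcal U$ be the open set of stabilizable $\theta$ with invertible $A$. We have shown that **$\theta_\infty\in\mathcal U$ on $\mathcal E$.** On $\mathcal U$, the maps $S$ and $K$ are smooth, by the implicit function theorem. Both $F=(I+BB^\top S)^{-1}A$ and $D:=SF$ are invertible there.

## 3. The gain cannot freeze

For $v\in\mathbb R^{n+m}$, let $h$ be its last $m$ coordinates and let $f=L^\top v$. Let $\dot K$ be the derivative of $K$ in the direction $\xi v^\top$, where $\xi\sim N(0,I_n)$.

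**Lemma 4.** Locally uniformly on $\mathcal U$,
$$\dot K=-G^{-1}h\xi^\top D-G^{-1}B^\top\mathcal L(f,\xi), \tag{6}$$
with $\mathcal L$ a bounded bilinear map. Moreover, there is a locally uniform $c>0$ such that every matrix $J$ with $m$ columns satisfies
$$\mathbb E|J\dot K|^2\ge c\big(|JG^{-1}h|^2+|f|^2|JG^{-1}B^\top|^2\big). \tag{7}$$

*Proof.* Differentiate $K+B^\top SF=0$ and $S=Q+K^\top K+F^\top SF$. With $g=D^\top\xi$, this gives
$$\dot S-F^\top\dot SF=fg^\top+gf^\top,\qquad -G\dot K=hg^\top+B^\top(\dot SF+S\xi f^\top),$$
which proves (6).

Fix $y\in\mathbb R^m$. Put $a=F^{-1}BG^{-1}y$ and $E=F^\top$. The two identities give
$$-\dot K^\top y=(h^\top G^{-1}y-f^\top a)g+\dot Sa,\qquad \dot Sa=(\Psi_1+\Psi_2)g,$$
where
$$\Psi_1=\sum_{k\ge0}E^kfa^\top E^k,\qquad \Psi_2=\sum_{k\ge0}(f^\top F^ka)E^k.$$

We claim that $\Psi_1+\Psi_2$ is not a multiple of $I$ when $f,a\ne0$. Suppose it is. Then $\Psi_1$ commutes with $E$, and so does $fa^\top=\Psi_1-E\Psi_1E$. Hence $Ef=\alpha f$ and $Fa=\alpha a$ for some $\alpha\in(-1,1)$. Consequently
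$$\Psi_1+\Psi_2=\frac{fa^\top}{1-\alpha^2}+(f^\top a)(I-\alpha E)^{-1}.$$

If $f^\top a=0$, this matrix has rank one, which is impossible since $n\ge2$. Otherwise it has eigenvalue $2f^\top a/(1-\alpha^2)$ on $f$. On the nonzero invariant subspace $a^\perp$ it has an eigenvalue $f^\top a/(1-\alpha\beta)$, where $\beta$ is an eigenvalue of $E$. Equality would require $1+\alpha^2=2\alpha\beta$, contradicting $|\beta|<1$. This proves the claim.

By bilinearity and compactness, $\Psi_1+\Psi_2$ has distance at least $c|f||a|$ from the multiples of $I$. Thus $\mathbb E|\dot K^\top y|^2\ge c|f|^2|BG^{-1}y|^2$, whatever $h$ is. Summing over the rows $y^\top$ of $J$ bounds the second term of (7). The first then follows from (6) and the triangle inequality. ∎

The factor $B^\top$ in (7) could vanish in the directions that remain unlearned. The next lemma rules this out. Let $\Pi_t$ be the lower right $m\times m$ block of $P_t$, and let $h_t$ be the last $m$ coordinates of $v_t$. By (4),
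$$B_{t+1}=B_t+\xi_{t+1}h_t^\top,\qquad \Pi_{t+1}=\Pi_t-h_th_t^\top.$$

**Lemma 5.** Almost surely, $\Pi_\infty\ne0$ implies $B_\infty\Pi_\infty\ne0$.

*Proof.* We adapt the classical argument that planar Brownian motion avoids points. In dimension at least two, $\log|\cdot|$ is subharmonic. For standard Gaussian $\xi$, therefore,
$$\mathbb E\log|\beta+\alpha\xi|\ge\log|\beta|. \tag{8}$$
Each $B_t$ has rank $m$ almost surely. Indeed, by induction, $\det(B_{t+1}^\top B_{t+1})$ is a nonzero polynomial in $\xi_{t+1}$.

First we show that $\operatorname{rank}B_\infty\ge m-1$. For $m\ge2$, let $d_t$ be the volume spanned by the first $m-1$ columns of $B_t$. After an $\mathcal F_t$-measurable orthogonal transformation of these columns, only one moves at step $t$. Its component orthogonal to the others lies in a space of dimension $n-m+2\ge2$. By (8), $\log d_t$ is a submartingale. Its positive part is bounded in $L^1$, so it has a finite limit. This proves the rank bound, and hence the lemma when $\operatorname{rank}\Pi_\infty\ge2$.

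For the rank-one case, choose unit top eigenvectors $g_t$ of $\Pi_t$ measurably, with $g_t^\top g_{t+1}\ge0$. Both $g_{t+1}$ and $\alpha_t=h_t^\top g_{t+1}$ are $\mathcal F_t$-measurable, and
$$\big(\Pi_t-\lambda_{\max}(\Pi_{t+1})I\big)g_{t+1}=\alpha_th_t.$$
On $\{\operatorname{rank}\Pi_\infty=1\}$, project onto $g_t^\perp$ and use the limiting spectral gap. This gives $|g_{t+1}-g_t|=O(|\alpha_t||h_t|)$.

Put $\beta_t=B_tg_t\neq0$ and $a_t=B_t(g_{t+1}-g_t)/\alpha_t$, with $a_t=0$ if $\alpha_t=0$. On the same event, $\sum_{t=0}^\infty|a_t|^2<\infty$, and for large $t$,
$$\beta_{t+1}=\beta_t+\alpha_t(\xi_{t+1}+a_t).$$

Fix integers $\tau,k$. Run this recursion from $\beta_\tau$, replacing $a_t$ by zero once $\sum_{s=\tau}^t|a_s|^2>k$. By Girsanov's theorem, the shifted innovations are standard Gaussian under an equivalent measure. Under that measure and given $\mathcal F_\tau$, the resulting process is $L^2$-bounded, and its log-norm is a submartingale by (8). Its limit is therefore nonzero almost surely.

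On the rank-one event, this process agrees with $(\beta_t)_{t\ge\tau}$ for some $\tau,k$. Every limit point of $g_t$ spans the range of $\Pi_\infty$, so $B_\infty\Pi_\infty\ne0$. ∎

## 4. Two sum-of-squares lemmas

Call a centred Gaussian vector $Z$ in a Euclidean space **spread** if $\mathbb E\langle y,Z\rangle^2\le\frac12\mathbb E|Z|^2$ for every unit vector $y$. Because $n\ge2$, every matrix $a\xi^\top$ with $a$ fixed is spread.

**Lemma 6 (vector sum-of-squares criterion).** Let $X_t\ne0$ be adapted, with
$$X_{t+1}=X_t+|X_t|(Z_{t+1}+\Delta_{t+1}),\qquad Z_{t+1}=Z^0_{t+1}+Z^1_{t+1}.$$
Assume that $Z^0_{t+1},Z^1_{t+1}$ are linear in $\xi_{t+1}$ with $\mathcal F_t$-measurable coefficients, and that $Z^0_{t+1}$ is conditionally spread. Put
$$s_t^2=\mathbb E_t|Z_{t+1}|^2,\qquad b_t^2=\mathbb E_t|Z^1_{t+1}|^2,\qquad \nu_t^2=\mathbb E_t\langle X_t/|X_t|,Z_{t+1}\rangle^2.$$
Let $r_t\ge0$ be adapted. Almost surely on the event where $\log|X_t|=O(\log t)$, $s_t\lesssim1$ and $|\Delta_{t+1}|\lesssim r_t\lesssim1$,
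$$\sum s_t^2\preccurlyeq1+\sum(b_t\nu_t+b_t^3+r_t).$$

*Proof.* Fix $p\in(0,1)$, put $y=X_t/|X_t|$, and drop time indices. We first prove
$$\mathbb E_t|y+Z|^p-1\ge c_p\frac{s^2}{1+s^2}-C_p(b\nu+b^3). \tag{9}$$
Choose $\delta>0$ with $(2-p)(2^{-1/2}+2\delta)^2\le1-p/4$.

*Case $b\le\delta s$.* Every unit projection of $Z$ has standard deviation at most $(2^{-1/2}+2\delta)s$. For $\tau>0$ and $\varphi(x)=(\tau+|x|^2)^{p/2}$, direct differentiation gives, at every fixed $x$,
$$\mathbb E_t\,\nabla^2\varphi(x)[Z,Z]\ge\tfrac{p^2}{4}s^2(\tau+|x|^2)^{p/2-1}.$$
The heat equation and Jensen's inequality then give, for $0<u\le1$,
$$\frac{d}{du}\mathbb E_t\varphi(y+\sqrt uZ)\ge\tfrac{p^2}{8}s^2(\tau+1+s^2)^{p/2-1}.$$
Integrate and let $\tau\downarrow0$.

*Case $b>\delta s$.* For all $z$,
$$|y+z|^p\ge1+p\langle y,z\rangle+\tfrac p2|z|^2-\langle y,z\rangle^2-C|z|^3.$$
This follows from Taylor's theorem for $|z|\le1/2$, and by enlarging $C$ otherwise. Take expectations and use $\nu\le s<b/\delta$. This proves (9).

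We also use
$$|a^p-a'^p|\le a^{p-1}|a-a'|\qquad(a>0,\ a'\ge0). \tag{10}$$
Thus adding $\Delta$ changes $|y+Z|^p$ by at most $|y+Z|^{p-1}|\Delta|$. Projecting on $y$, with $g\sim N(0,1)$,
$$\mathbb E_t|y+Z|^{p-1}\le\sup_{a\ge0}\mathbb E|1+ag|^{p-1}<\infty.$$
Hence, for every $\varepsilon>0$, the infinite series with terms $r_t|y+Z|^{p-1}(1+\sum_{j\le t}r_j)^{-1-\varepsilon}$ has finite expectation. It follows that
$$\sum r_t|y+Z|^{p-1}\preccurlyeq1+\sum r_t.$$

On the given event, $t^{-k}\le|X_t|\le t^k$ eventually, for some $k$ independent of $p$. By (10), the martingale
$$\sum|X_t|^p\big(|y+Z|^p-\mathbb E_t|y+Z|^p\big)$$
has predictable variation $O(1+T^{2kp}\sum s_t^2)$.

Let $\mathcal B_T$ be the right side of the lemma's conclusion. Telescoping $|X_t|^p$ and using (3) and (9),
$$T^{-kp}\sum s_t^2\preccurlyeq T^{kp}\mathcal B_T+\Big(T^{2kp}\sum s_t^2\Big)^{3/5}.$$
So $\sum s_t^2\preccurlyeq T^{6kp}\mathcal B_T$. Let $p\downarrow0$ along a sequence. ∎

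From now on we work on $\mathcal E$. The definitions below apply on the $\mathcal F_t$-measurable event that $\theta_t\in\mathcal U$ and $u_t=K(\theta_t)x_t$. Elsewhere, assign arbitrary admissible values. On $\mathcal E$ this affects finitely many terms.

Write $D_t=D(\theta_t)$ and $\bar x_t=D_tx_t$.

**Lemma 7.** If $M_t$ are adapted matrices with $n$ columns, bounded on $\mathcal E$, then
$$\sum|M_t|^2\lesssim1+\sum|M_t\bar x_t|^2+\sum|M_{t+1}-M_t|^2.$$

*Proof.* Put $\bar M_t=M_tD_t$, whose norm is comparable to $|M_t|$. Given $\mathcal F_t$, the vector $x_{t+1}$ is Gaussian with covariance at least $I$. So the event $\{|\bar M_tx_{t+1}|\ge|\bar M_t|/(2\sqrt n)\}$ has conditional probability at least $1/2$.

Apply (3) to the centred indicators of these events, weighted by $|\bar M_t|^2$. This yields
$$\sum|\bar M_t|^2=O\Big(1+\sum|\bar M_tx_{t+1}|^2\Big).$$
Finally, $|\bar M_tx_{t+1}|\lesssim|M_{t+1}\bar x_{t+1}|+|M_{t+1}-M_t|+|v_t|$, and $v_t$ is square summable. ∎

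## 5. Self-excitation

**Proposition 8.** Almost surely on $\mathcal E$, $\ \sum(\operatorname{tr}P_t)^2\preccurlyeq1$.

### Step 0: coordinates

Factor $P_t=C_t^\top C_t$ recursively by
$$C_0=P_0^{1/2},\qquad q_t=C_tz_t,\qquad \Omega_t=(I+q_tq_t^\top)^{-1/2},\qquad C_{t+1}=\Omega_tC_t.$$
Note that $|\Omega_t-I|\le|q_t|^2$. Let $U_t$ be the last $m$ columns of $C_t$, so that $U_t^\top U_t=\Pi_t$.

Suppressing the index $t$, define
$$Y=CLD^{-1},\qquad \Lambda=UG^{-1}U^\top\succeq0,\qquad H=U^\top Y,$$
$$\lambda=\operatorname{tr}\Pi,\qquad\gamma=|Y|^2,\qquad\mu=|\Lambda Y|/|Y|,\qquad e=\mu+\sqrt\gamma.$$
Here $\lambda$ measures uncertainty about $B_*$, and $\gamma$ measures uncertainty about the current closed loop. All these quantities are bounded, and $|\Lambda|$ is comparable to $\lambda$. Since $|V_t|=O(t)$, both $\gamma$ and $\lambda$ are at least $c/t$.

We have $1\le\sigma\lesssim1$ and
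$$q=Y\bar x,\qquad h=H\bar x/\sigma,\qquad f=D^\top Y^\top Y\bar x/\sigma,\qquad UG^{-1}h=\Lambda Y\bar x/\sigma.$$
Also $|H|^2=O(\langle Y,\Lambda Y\rangle)=O(\mu\gamma)$ and $|v|=O(|f|+|h|)$. Therefore
$$|f|\lesssim\gamma,\qquad |q|+|v|\lesssim\sqrt\gamma,\qquad |H|^2+|v|^2\lesssim\gamma e. \tag{11}$$

The identity $\det V_{t+1}=(1+|q|^2)\det V_t$, together with $|q|\lesssim1$, gives $\sum|q|^2\lesssim1$. Since $|Y_{t+1}-Y_t|\lesssim|v|+|q|^2$, Lemma 7 gives
$$\sum\gamma\lesssim1. \tag{12}$$

Write $\ell(a)$ for a term linear in $\xi=\xi_{t+1}$ whose coefficients are $\mathcal F_t$-measurable and of size $\lesssim a$. A superscript $+$ means that $\theta_t$ is replaced by $\theta_{t+1}$ while $C_t$ is held fixed. Then
$$\begin{gathered}Y^+=\big(Y+U(K^+-K)D^{-1}\big)D(D^+)^{-1},\\ Y_{t+1}=\Omega Y^+,\qquad\Lambda_{t+1}=\Omega\Lambda^+\Omega.\end{gathered} \tag{13}$$
Taylor's theorem gives
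$$K^+-K=\dot K+\tilde O(|v|^2),\qquad D(D^+)^{-1}=I+\ell(|v|)+\tilde O(|v|^2). \tag{14}$$

### Step 1: $\sum e^2\preccurlyeq1$

Equations (6), (11), (13) and (14) give
$$\frac{Y_{t+1}-Y_t}{|Y_t|}=-\frac{\Lambda Y\bar x\,\xi^\top}{\sigma|Y|}+\ell(\sqrt\gamma)+\tilde O(\sqrt\gamma\,e). \tag{15}$$
Apply Lemma 6 to $Y_t$, with the first term as $Z^0$. Here $b\lesssim\sqrt\gamma$ and $\nu\le s\lesssim e$. Hence
$$\sum s^2\preccurlyeq1+\sum\sqrt\gamma\,e.$$

Take $M=\Lambda Y/|Y|$. We have $|\Lambda_{t+1}-\Lambda_t|\lesssim\sqrt\gamma$. By (15), both $|M\bar x|$ and $|M_{t+1}-M_t|$ are $\lesssim s+\sqrt\gamma$. Lemma 7, (12) and Cauchy–Schwarz now give $\sum e^2\preccurlyeq1+(\sum e^2)^{1/2}$. Thus
$$\sum e^2\preccurlyeq1. \tag{16}$$

This controls the uncertainty in the directions currently being excited. To reach the least explored direction, we multiply by a high power of $\Lambda$.

### Step 2: the wealth process

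Fix an integer $N\ge2$. Define
$$\eta=t^{-2/N},\qquad\rho=\eta^{-1}\lambda^{N-1/2}\gamma,\qquad X=(\Lambda^NY,\rho),$$
$$\omega=|\Lambda^NY|/|X|,\qquad\kappa^2=\lambda^2(\omega^2+\eta^2).$$
The coordinate $\rho$ gives $|X_t|$ a polynomial lower bound, so $\log|X_t|=O(\log t)$. Also
$$\lambda^{N-1/2}\gamma\le\eta|X|. \tag{17}$$

We claim that
$$\frac{X_{t+1}-X_t}{|X_t|}=(\Xi,0)+\ell(e)+\tilde O(\lambda e+e^2), \tag{18}$$
where, by (6) and (17),
$$\Xi:=\frac{\Lambda^NU\dot KD^{-1}}{|X|}=-\frac{\Lambda^{N+1}Y\bar x\,\xi^\top}{\sigma|X|}+\ell(\lambda\eta). \tag{19}$$
We verify (18) in three parts.

*Updating $\theta$.* Put $\Phi(\theta)=U(G(\theta)^{-1}\Pi)^{N-1}G(\theta)^{-1}$, so that $\Lambda^N=\Phi U^\top$. The function $\Phi$ and its first two derivatives are $O(\lambda^{N-1/2})$. By (13),
$$(\Lambda^+)^NY^+=\big(\Phi^+H+\Phi^+\Pi(K^+-K)D^{-1}\big)D(D^+)^{-1}.$$
By (11) and (17), $\lambda^{N-1/2}(|v||H|+|v|^2)\lesssim e|X|$. Consequently
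$$\Phi^+H=\Lambda^NY+|X|\big(\ell(e)+\tilde O(e^2)\big),$$
$$\Phi^+\Pi(K^+-K)D^{-1}=|X|\big(\Xi+\tilde O(\lambda e)\big).$$
Since $\Xi=\ell(\lambda)$, the factor $D(D^+)^{-1}$ adds only terms allowed in (18).

*Updating $C$.* By (13),
$$\Lambda_{t+1}^NY_{t+1}=\Omega\big(\Lambda^+(I-qq^\top/\sigma^2)\big)^NY^+.$$
For positive semidefinite $\Gamma$, Hölder's inequality in an eigenbasis gives
$$|\Gamma^jy|\le|y|^{1-j/k}|\Gamma^ky|^{j/k},\qquad 0\le j\le k. \tag{20}$$
For both $y=q$ and $y=Y^+$, we have $|y|\lesssim\sqrt\gamma$. The previous part gives $|(\Lambda^+)^Ny|\lesssim|X|$ for both, since $(\Lambda^+)^Nq=\Phi^+H\bar x$.

Expand the $N$th power. Up to a bounded scalar, each term other than $(\Lambda^+)^NY^+$ has the form
$$(\Lambda^+)^{j_0}qq^\top(\Lambda^+)^{j_1}\cdots qq^\top(\Lambda^+)^{j_k}Y^+,\qquad k\ge1,\quad j_0+\dots+j_k=N.$$
By (20), its norm is $\lesssim\gamma^k|X|$. The outer factor $\Omega$ contributes $\tilde O(\gamma|X|)$. These errors are allowed because $\gamma\le e^2$.

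*Updating $\rho$.* Equation (15) gives $\gamma_{t+1}/\gamma_t=1+\ell(e)+\tilde O(e^2)$. Also $\lambda_{t+1}/\lambda_t=1-|h|^2/\lambda=1+\tilde O(\gamma)$, and $\eta_t/\eta_{t+1}=1+O(1/t)=1+O(\gamma)$. So $\rho_{t+1}/\rho_t=1+\ell(e)+\tilde O(e^2)$. This proves (18).

Apply Lemma 6 to $X$, with $Z^0$ given by the first term on the right of (19). The symbols $s,b,\nu$ now refer to this application. We have
$$b\lesssim\lambda\eta+e,\qquad\nu\lesssim\lambda\omega(\omega+\eta)+e,\qquad r=\lambda e+e^2.$$
Thus $b\nu+b^3+r\lesssim\eta\kappa^2+\lambda e+e^2$. Using (16),
$$\sum s^2\preccurlyeq1+\sum\eta\kappa^2+\sum\lambda e. \tag{21}$$

### Step 3: the bets are large

Put $J=\Lambda^NU$ and $\tilde\Pi=G^{-1/2}\Pi G^{-1/2}$. We claim that, for large $t$,
$$|JG^{-1}B^\top|^2=\operatorname{tr}\big(BG^{-1/2}\tilde\Pi^{2N+1}G^{-1/2}B^\top\big)\ge c\lambda^{2N+1}. \tag{22}$$

* If $\Pi_\infty=0$, then $B_\infty=B_*$ by Lemma 3(1). This matrix has full column rank, so (22) follows.
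* If $\Pi_\infty\ne0$, use Lemma 5 and the identity $BG^{-1}=(I+BB^\top S)^{-1}B$. They show that the trace has a positive limit, so (22) again follows.

Define the stacked matrix
$$M=\frac1{|X|}\binom{\Lambda^{N+1}Y}{\lambda^{N+1/2}Y^\top Y}=\binom{\Lambda\,(\Lambda^NY/|X|)}{\lambda\eta\,(\rho/|X|)\,(Y^\top Y/\gamma)}.$$
By (7) and (22), $|M\bar x|^2\lesssim\mathbb E_t|\Xi|^2$. By (18), this is $\lesssim s^2+e^2$.

The second expression for $M$ is a polynomial in the bounded quantities $\Lambda,\lambda,\eta,X/|X|,Y/|Y|$. Each has increments $\lesssim s+e$. Lemma 7, (16) and (21) therefore give
$$\sum|M|^2\preccurlyeq1+\sum\eta\kappa^2+\sum\lambda e. \tag{23}$$

Next we show that $|M|^2\gtrsim\sqrt\eta\,\kappa^2$.

* If $\omega\le\eta$, then $\rho/|X|\ge1/2$ for large $t$. The lower block gives $|M|\gtrsim\lambda\eta\gtrsim\kappa$.
* If $\omega>\eta$, then $|\Lambda^NY|\ge\lambda^{N-1/2}\gamma$ by (17). By (20),
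$$\frac{|\Lambda^{N+1}Y|}{|\Lambda^NY|}\ge\Big(\frac{|\Lambda^NY|}{|Y|}\Big)^{1/N}\ge\lambda\Big(\frac\gamma\lambda\Big)^{1/(2N)}\gtrsim\lambda\eta^{1/4}.$$
The upper block gives $|M|\gtrsim\lambda\omega\eta^{1/4}\gtrsim\kappa\eta^{1/4}$.

Insert this bound in (23). For $t>T^{1/N}$ we have $\eta\le T^{-1/N^2}\sqrt\eta$, so these terms of $\sum\eta\kappa^2$ are absorbed on the left. The remaining terms total $O(T^{1/N})$.

Since $\sqrt\eta\,\kappa^2\ge T^{-5/N}\lambda^2$, Cauchy–Schwarz and (16) give
$$T^{-5/N}\sum\lambda^2\preccurlyeq T^{1/N}+\Big(\sum\lambda^2\Big)^{1/2}.$$
Hence $\sum\lambda^2\preccurlyeq T^{10/N}$. As $N$ is arbitrary, $\sum\lambda^2\preccurlyeq1$.

Finally, $\operatorname{tr}P=|C|^2=O(|CL|^2+|U|^2)=O(\gamma+\lambda)$. Together with (12), this proves Proposition 8. ∎

## 6. Proofs of the theorems

**Proof of Theorem 1.** Since $P_t$ decreases, Proposition 8 gives $\operatorname{tr}P_T\preccurlyeq T^{-1/2}$. In particular, $\lambda_{\min}(V_T)\ge T^{1/2-o(1)}$.

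Given $\mathcal F_t$, the matrix $(\theta_*-\theta_t)P_t^{-1/2}$ is standard Gaussian. By Borel–Cantelli,
$$|\theta_t-\theta_*|^2\lesssim\operatorname{tr}P_t\preccurlyeq t^{-1/2}.$$

Let stars denote evaluation at $\theta_*$. Smoothness of $K$ and $|x_t|\lesssim1$ give $\sum_{t<T}|u_t-K_*x_t|^2\preccurlyeq T^{1/2}$. This sum also equals
$$\operatorname{tr}\big([-K_*,I](V_T-V_0)[-K_*,I]^\top\big)\ge\lambda_{\min}(V_T)-O(1).$$
This proves the first three assertions of (2).

Completing the square with the Riccati equation gives
$$\begin{aligned}\mathrm{Reg}_T={}&\sum_{t<T}(u_t-K_*x_t)^\top G_*(u_t-K_*x_t)+x_0^\top S_*x_0-x_T^\top S_*x_T\\&+\sum_{t<T}\big(2w_{t+1}^\top S_*\theta_*z_t+w_{t+1}^\top S_*w_{t+1}-\operatorname{tr}S_*\big).\end{aligned}$$
Given $\theta_*$, the last sum is a martingale whose predictable variation is $O(T)$ on $\mathcal E$. By (3), $|\mathrm{Reg}_T|\preccurlyeq T^{1/2}$. ∎

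**Proof of Theorem 2.** Lemma 3 and (5) do not depend on the choice of coordinates, so we use the original ones.

(a) Outside $\mathcal E$, condition (1) fails. Since $Q\succ0$, the average cost then tends to infinity.

(b) After a CE step, the state is $O(\log^2t)$. During fallback it follows a fixed stable system. Hence $|x_t|=O(\log^2t)$, condition (1) holds, and $\theta_\infty$ is stabilizable. In particular, $K(\theta_t)$ is bounded.

No fallback run is infinite, because $|x_t|=O(\sqrt{\log t})$ would end it. If there were infinitely many fallback runs, arbitrarily late CE runs would start with $|x_t|\le\log(t+2)$. By (5), $|z_t|=O(\log t)$ uniformly along those runs. A sufficiently late one would never end, a contradiction. Thus $\mathcal E$ holds.

(c) We first show that $\theta_\infty$ is stabilizable. If infinitely many times $2^j$ are not exceptional, this is Lemma 3(3).

Otherwise, take $y=(y_x,y_u)$ in the range of $P_\infty$. By Lemma 3(1), $y^\top z_t\to0$. Divide by $j(1+|x_t|)$ at $t=2^j$, and let $j\to\infty$ in each residue class modulo $m$. This gives $y_u=0$, and Lemma 3(2) then gives $y_x=0$. So $P_\infty=0$, and $\theta_\infty=\theta_*$ is stabilizable.

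An exceptional step multiplies $1+|x_t|$ by $O(j)$. By (5),
$$|x_{2^{j+1}}|\le O\big(j\varrho^{2^j-1}\big)(1+|x_{2^j}|)+O(\sqrt j).$$
Therefore $|x_{2^j}|=O(\sqrt j)$ and $|x_t|=O(\log^{3/2}t)$. There are only finitely many exceptions, and $\mathcal E$ holds. ∎

## 7. What is not proved

The results are asymptotic, assume Gaussian noise, and allow a Lebesgue-null set of systems. The factor $T^{o(1)}$ is weaker than the logarithmic factors known for controllers that explore. The cases $n=1$ and $m>n$ are not covered.

I do not prove that the blow-up alternative in Theorem 2(a) has probability zero. It requires $\theta_\infty$ to be non-stabilizable. If $\theta_0$ is at distance $d>0$ from the non-stabilizable set, Chebyshev's inequality bounds its probability, averaged over the Gaussian prior, by $\operatorname{tr}W\cdot\operatorname{tr}V_0^{-1}/d^2$. Parts (b) and (c) exclude blow-up entirely.

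## References

1. H. Wang, S. Agrawal, A. Ramdas. Almost sure null bankruptcy of testing-by-betting strategies. COLT 2026.
2. W. Lin, P. R. Kumar, T. Seidman. Will the self-tuning approach work for general cost criteria? *Systems Control Lett.*, 1985.
3. J. W. Polderman. On the necessity of identifying the true parameter in adaptive LQ control. *Systems Control Lett.*, 1986.
4. M. Campi, P. R. Kumar. Adaptive linear quadratic Gaussian control: the cost-biased approach revisited. *SIAM J. Control Optim.*, 1998.
5. Y. Abbasi-Yadkori, C. Szepesvári. Regret bounds for the adaptive control of linear quadratic systems. COLT 2011.
6. M. Faradonbeh, A. Tewari, G. Michailidis. On adaptive linear-quadratic regulators. arXiv:1806.10749.
7. H. Mania, S. Tu, B. Recht. Certainty equivalence is efficient for linear quadratic control. arXiv:1902.07826.
8. M. Simchowitz, D. Foster. Naive exploration is optimal for online LQR. arXiv:2001.09576.
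9. Y. Lu, Y. Mo. Almost surely $\sqrt T$ regret for adaptive LQR. arXiv:2301.05537.
10. A. Cassel, A. Cohen, T. Koren. Logarithmic regret for learning linear quadratic regulators efficiently. ICML 2020.
11. Z. Liu. Controller identifiability: the boundary between logarithmic and square-root local minimax regret in structured adaptive LQR. arXiv:2609.37063.
12. L. Vignola, M. Zeilinger, B. Lee. Polylogarithmic regret via certainty equivalence in degenerate LQR. arXiv:2611.21927.
13. Z. Liu. Control and identification in least-squares self-tuning regulation with unknown input gain. arXiv:2609.11831.
14. P. Hall, C. Heyde. *Martingale Limit Theory and Its Application*. Academic Press, 1980.
15. J. Sternby. On consistency for the method of least squares using martingale theory. *IEEE Trans. Automat. Control*, 1977.
16. P. R. Kumar. Convergence of adaptive control schemes using least-squares parameter estimates. *IEEE Trans. Automat. Control*, 1990.
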